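# Carleson measures and the reproducing kernel thesis for arbitrary Dirichlet-type spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chacón, Fricain and Shabankhah described the Carleson measures of $\mathcal D(\mu)$, and proved the reproducing kernel thesis, when $\mu$ is a finite sum of point masses. We treat every finite positive measure $\mu$ on the closed disc. We characterize Carleson measures by conditions on single arcs, estimate the kernel off the diagonal, and determine exactly when the thesis holds. For $n$ atoms the optimal constant in the thesis is of order $\log n$. The thesis holds for the Cantor measure, fails whenever $\mu|_{\mathbb T}$ has a nonzero absolutely continuous part, and can fail for a convergent sequence of atoms.

## 1. Introduction

Let $\mu$ be a finite positive Borel measure on $\overline{\mathbb D}$. For $f\in H^2$ and $|\xi|\le1$, put $D_\xi(f)=\|g\|_2^2$ if $f=a+(z-\xi)g$ with $a\in\mathbb C$ and $g\in H^2$. Otherwise put $D_\xi(f)=\infty$. The space $\mathcal D(\mu)$ has the norm
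$$\|f\|_\mu^2=\|f\|_2^2+\int D_\xi(f)\,d\mu(\xi).$$
Measures on $\mathbb T$ give Richter's spaces, with the norm used in [7] (see [11]). General $\mu$ give Aleman's superharmonically weighted spaces [1]. Let $k(z,w)=k_w(z)$ be the reproducing kernel.

For a finite positive measure $\nu$ on $\mathbb D$, set
$$\mathcal C(\nu)=\sup_{\|f\|_\mu\le1}\int|f|^2d\nu,\qquad \mathcal T(\nu)=\sup_{w\in\mathbb D}\frac{1}{k(w,w)}\int|k_w|^2d\nu .$$
The measure $\nu$ is *Carleson* if $\mathcal C(\nu)<\infty$. The *reproducing kernel thesis* (RKT) holds if $\mathcal T(\nu)<\infty$ implies $\mathcal C(\nu)<\infty$. Equivalently,
$$\mathfrak R(\mu):=\sup\{\mathcal C(\nu):\mathcal T(\nu)\le1\}<\infty .$$
Indeed, if $\mathfrak R(\mu)=\infty$, add up measures with $\mathcal T(\nu_n)\le2^{-n}$ and $\mathcal C(\nu_n)\ge n$. The sum is finite because $k_0=1$.

### Previous results

- For $\mu=\sum_{j=1}^n\alpha_j\delta_{\lambda_j}$ on $\mathbb T$, Chacón, Fricain and Shabankhah [7] proved that $\nu$ is Carleson if and only if $\prod|z-\lambda_j|^2d\nu$ is Carleson for $H^2$. They also proved the RKT, with an unspecified constant depending on $\mu$. The RKT fails for the classical Dirichlet space; see [7].
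- For arbitrary $\mu$ on $\mathbb T$, Chacón [6] gave a characterization of Stegenga's type [14]. It requires the capacities of arbitrary unions of arcs.
- Conditions on single arcs were obtained by Kerman and Sawyer [10] for radial weights, and by Arcozzi, Rochberg and Sawyer [3] for weights of Bekollé–Bonami type. Neither class contains the Poisson kernel.
- The diagonal $k(z,z)$ was estimated by El-Fallah, Elmadani and Kellay [8]. Their estimate was recently extended to superharmonic weights in [4].

### Notation

Let $m$ be normalized arc length, and write $|I|=m(I)$. The letters $I,J,Q$ denote half-open dyadic arcs, including $\mathbb T$. The parent of $I$ is $\hat I$ and its children are $I_\pm$. The union of $I$ and its neighbours of the same length is $3I$. Put
$$S_I=\{r\zeta:\zeta\in I,\ 1-|I|\le r<1\},\qquad U_I=\{r\zeta:\zeta\in3I,\ 1-|I|\le r\le1\}.$$
The sets $T_I=S_I\setminus(S_{I_+}\cup S_{I_-})$ partition $\mathbb D$. Let $z_I\in T_I$ be $1-|I|$ times the midpoint of $I$. Define
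$$V_I=1+\sum_{J\supseteq I}\frac{\mu(U_J)}{|J|^2},\qquad \rho_I=\frac1{|I|}\Big(\frac1{V_{\hat I}}-\frac1{V_I}\Big),\qquad K_I=1+\sum_{J\supsetneq I}\frac1{|J|V_J},$$
with $V_{\hat{\mathbb T}}=1$. For $|z|\le 1$ and $\zeta\in\mathbb T$, put
$$V(z)=1+\int\frac{d\mu(\xi)}{|1-\bar\xi z|^2},\qquad K(\zeta)=\sup_{I\ni\zeta}K_I .$$
Unless stated otherwise, the constants in $\lesssim$ and $\asymp$ are absolute. In particular they do not depend on $\mu$.

### New results

**Theorem 1.** *For all $\mu$ and $\nu$ we have $\mathcal C(\nu)\asymp A(\nu)+B(\nu)$, where*
$$A(\nu)=\sup_I\frac{\nu(S_I)}{|I|V_I},\qquad B(\nu)=\sup_{I:\,\nu(S_I)>0}\frac1{\nu(S_I)}\sum_{J\subseteq I}\rho_J\,\nu(S_J)^2 .$$

For $\mu=0$ this is Carleson's theorem, and for $\mu=m$ it is the tree condition of [3].

**Theorem 2.** *Let $w\in T_I$ and $z\in\mathbb D$, and let $J\supseteq I$ be the smallest arc with $z\in U_J$. Then $|k(z,w)|\asymp K_J$. Consequently*
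$$\mathcal T(\nu)\asymp[\nu]:=\sup_IK_I\,\nu(S_I).$$

The case $z=w$ is the estimate of [4, 8].

For a finite set $E\subset\mathbb D$, define a Hausdorff content and a Wiener-type sum:
$$H(E)=\min\Big\{\sum_j\frac1{K_{I_j}}:E\subset\bigcup_jS_{I_j}\Big\},\qquad W_E(z)=\sum_{Q:\,z\in S_Q}\rho_Q\,H(E\cap S_Q).$$
Put
$$\Lambda(\mu)=\sup_{E\neq\emptyset}\ \min_{z\in E}W_E(z).$$

**Theorem 3.** *For every $\mu$ we have $\mathfrak R(\mu)\asymp1+\Lambda(\mu)$. In particular, the RKT holds if and only if $\Lambda(\mu)<\infty$.*

The next two theorems apply this criterion. For $X\subset\mathbb T$, consider systems of dyadic arcs $I_\alpha$ meeting $X$, indexed by binary words of length at most $j$, in which $I_{\alpha0}$ and $I_{\alpha1}$ are disjoint subarcs of $I_\alpha$. Let $s_X(I)$ be the supremum of the heights $j$ of such systems with $I_\emptyset=I$. Put $s_X(I)=-1$ if $I\cap X=\emptyset$. This is the splitting number; compare [5].

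**Theorem 4.**

(a) *If $\mu$ is carried by $X\subset\mathbb T$, then $\Lambda(\mu)\le s_X(\mathbb T)+3$. In particular, the RKT holds for every measure on a lacunary sequence, that is, one with $|\zeta_{j+1}-\zeta|\le q|\zeta_j-\zeta|$ for some $\zeta\in\mathbb T$ and $q<1$.*

(b) *The supremum of $\mathfrak R(\mu)$ over all sums of at most $n\ge1$ point masses on $\mathbb T$ is comparable to $\log(n+1)$.*

(c) *For $p>1$ and $\mu=\sum_{n\ge2}n^{-p}\delta_{e^{2\pi i/n}}$, the RKT holds if and only if $p\le2$ or $p\ge4$.*

**Theorem 5.**

(a) *If the RKT holds, then $K<\infty$ $\mu$-a.e. on $\mathbb T$ and $V<\infty$ $m$-a.e. on $\mathbb T$. In particular $\mu|_{\mathbb T}$ is singular.*

(b) *For $\mu\ne0$ on $\mathbb T$, the following are equivalent, and they imply the RKT:*

- (i) *$K$ is bounded on $\operatorname{supp}\mu$;*
- (ii) *a finite measure $\nu$ is Carleson for $\mathcal D(\mu)$ if and only if $d\nu/V$ is Carleson for $H^2$.*

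(c) *Let $\mu\neq0$ on $\mathbb T$ satisfy $\mu\{|\xi-\zeta|<t\}\le c\,\mu\{|\xi-\eta|<t\}$ for all $\zeta,\eta\in\operatorname{supp}\mu$ and $t>0$. Let $P_\mu$ be its Poisson integral. Then the RKT holds if and only if*
$$\int_0^1\frac{dr}{(1-r)P_\mu(r\zeta)}<\infty$$
*for one, and hence every, $\zeta\in\operatorname{supp}\mu$.*

For finitely atomic $\mu$, condition (i) holds and $1/V$ is comparable to $\prod|z-\lambda_j|^2$. Thus (b) recovers the description in [7] and gives its exact range of validity. By (c), the RKT holds for every Ahlfors regular measure of dimension less than $1$.

## 2. Preliminaries

We use the elementary estimate $|1-rs\bar\zeta\eta|\asymp(1-r)+(1-s)+|\zeta-\eta|$, valid for $r,s\in[0,1]$ and $\zeta,\eta\in\mathbb T$. Let $w\in T_I$ and $|\xi|\le1$, and let $J\supseteq I$ be the smallest arc with $\xi\in U_J$. The estimate gives
$$|1-\bar\xi w|\asymp|J|.\tag{1}$$
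Summing a geometric series and integrating in $\xi$, we obtain
$$V(w)\asymp V_I\qquad(w\in T_I).\tag{2}$$
Hence neighbouring arcs have comparable $V_I$, and therefore comparable $K_I$. Both quantities increase as $I$ shrinks. Also
$$K(\zeta)\asymp1+\int_0^1\frac{dr}{(1-r)^2V(r\zeta)}.\tag{3}$$
Induction on the generation of $I$ gives the identity
$$K_I=R_I+\frac1{|I|V_I},\qquad R_I:=\sum_{J\supseteq I}\rho_J.\tag{4}$$
For $I\ne\mathbb T$ we have $U_I\subset U_{\hat I}$, so $V_{\hat I}\le V_I\le5V_{\hat I}$. With $\tilde\rho_I=\mu(U_I)/(|I|^3V_I^2)$, this yields
$$\tilde\rho_I\le\rho_I\le5\tilde\rho_I\qquad(I\neq\mathbb T).\tag{5}$$

Let $dA$ be normalized area measure. Then
$$\int|f'(z)|^2\frac{1-|z|^2}{|1-\bar\xi z|^2}\,dA(z)\le D_\xi(f).$$
For $|\xi|=1$ this is an equality [11]. For $|\xi|<1$ it follows from the Littlewood–Paley identity and a Möbius change of variable. Hence
$$\int|f'|^2(1-|z|^2)V\,dA\le\|f\|_\mu^2.\tag{6}$$

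## 3. Proof of Theorem 1

### Sufficiency

Let $f_I$ be the mean of the boundary values of $f$ over $I$, and let $e_I=\sup_{T_I}|f-f_I|$.

**Lemma 6.** $\sum_I|I|V_Ie_I^2\lesssim\|f\|_\mu^2$.

*Proof.* Let $o_J=\operatorname{diam}f(\overline{T_J})$. By subharmonicity, $o_J^2$ is at most a constant times the integral of $|f'|^2$ over the $|J|/4$-neighbourhood of $T_J$. These neighbourhoods have bounded overlap, so (2) and (6) give
$$\sum_J|J|V_Jo_J^2\lesssim\|f\|_\mu^2.$$

Let $\mathcal B(I)$ consist of $I$ and its dyadic subarcs that share an endpoint with it. We claim that
$$e_I\lesssim\sum_{J\in\mathcal B(I)}\frac{|J|}{|I|}\,o_J.\tag{7}$$
For $I=\mathbb T$ this holds because $f_{\mathbb T}=f(0)$. Otherwise, for $w\in T_I$, write
$$f_I-f(w)=\frac1{2\pi i|I|}\int_I(f(z)-f(w))\frac{dz}z .$$
By Cauchy's theorem we may integrate over the other three sides of $S_I$ instead. The passage to the boundary is justified because $f(r\,\cdot)\to f$ in $L^1(m)$ and $f(z)=O((1-|z|)^{-1/2})$.

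The inner side contributes $O(|I|o_I)$ to the integral. A radial side passes through sets $\overline{T_{J_0}},\overline{T_{J_1}},\dots$, where $J_0=I$ and $J_n\in\mathcal B(I)$. Its $n$th piece has length $|J_n|/2$, and on that piece $|f-f(w)|\le\sum_{i\le n}o_{J_i}$. Summing over $n$ proves (7).

The family $\mathcal B(I)$ has at most two arcs in each generation. By Cauchy–Schwarz and $V_I\le V_J$,
$$\sum_I|I|V_Ie_I^2\lesssim\sum_I|I|V_I\sum_{J\in\mathcal B(I)}\Big(\frac{|J|}{|I|}\Big)^{3/2}o_J^2\le\sum_J|J|V_Jo_J^2\sum_{I\supseteq J}\Big(\frac{|J|}{|I|}\Big)^{1/2}\lesssim\|f\|_\mu^2.\qquad\square$$

Put $F=\sum_If_I1_{T_I}$. Lemma 6 gives $\int|f-F|^2d\nu\lesssim A(\nu)\|f\|_\mu^2$, so it remains to estimate $F$.

Let $d_J=f_{J_+}-f_J=f_J-f_{J_-}$. The closures of $T_J$ and $T_{J_+}$ meet, so $|d_J|\le e_J+e_{J_+}$. Therefore
$$|f(0)|^2+\sum_J|J|V_J|d_J|^2\lesssim\|f\|_\mu^2.\tag{8}$$

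Let $g\ge0$ be bounded and vanish near $\mathbb T$. Put $s_J=\int_{S_J}g\,d\nu$ and $t_J=\int_{T_J}g\,d\nu$. Then
$$\int Fg\,d\nu=f(0)s_{\mathbb T}+\sum_Jd_J(s_{J_+}-s_{J_-}).\tag{9}$$
Since $s_{J_+}+s_{J_-}=s_J-t_J$, we have
$$\frac{(s_{J_+}-s_{J_-})^2}{|J|}=\frac{s_{J_+}^2}{|J_+|}+\frac{s_{J_-}^2}{|J_-|}-\frac{(s_J-t_J)^2}{|J|}.$$
Divide by $V_J$ and sum. Only finitely many terms are nonzero, and regrouping them gives
$$s_{\mathbb T}^2+\sum_J\frac{(s_{J_+}-s_{J_-})^2}{|J|V_J}\le\sum_J\rho_Js_J^2+2\sum_J\frac{s_Jt_J}{|J|V_J}.\tag{10}$$

The dyadic maximal operator $Mg(z)=\sup_{S_J\ni z}s_J/\nu(S_J)$ has norm at most $2$ on $L^2(\nu)$. By the dyadic Carleson embedding lemma,
$$\sum_J\rho_Js_J^2\le B(\nu)\int(Mg)^2d\nu .$$
The last sum in (10) is at most $A(\nu)\int g\,Mg\,d\nu$. So the right side of (10) is at most $4(A(\nu)+B(\nu))\|g\|_{L^2(\nu)}^2$.

Apply Cauchy–Schwarz in (9) and use (8). By duality,
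$$\int|F|^2d\nu\lesssim(A(\nu)+B(\nu))\|f\|_\mu^2 .$$

### Necessity

**Lemma 7.** *Given finitely many arcs $I$ and numbers $a_I>0$, there is $f\in\mathcal D(\mu)$ with $|f|\gtrsim\sum a_I1_{S_I}$ and with the following bounds.*

1. *If there is only one arc, then $\|f\|_\mu^2\lesssim a_I^2|I|V_I$.*
2. *If all the arcs satisfy $I\ne\mathbb T$ and $\rho_I>0$, then $\|f\|_\mu^2\lesssim\sum a_I^2/\rho_I$.*

*Proof.* Let $2I$ be the concentric double of $I$. Choose smooth functions $\phi_I$ with $1_I\le\phi_I\le1_{2I}$ and $|\phi_I'|\lesssim1/|I|$. Put $u=\sum a_I\phi_I$. Let $f$ be analytic, with $f(0)$ real and $\operatorname{Re}f$ equal to the Poisson integral of $u$. The Poisson integral of $1_I$ is bounded below on $S_I$, which gives the lower bound for $|f|$.

We have $\|f\|_2^2\le2\|u\|_2^2$. Also, for every real $c$,
$$D_\xi(f)\le2\int\frac{|u(\zeta)-c|^2}{|\zeta-\xi|^2}\,dm(\zeta).\tag{11}$$
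For $|\xi|<1$, this holds because the variance of $f$ for harmonic measure at $\xi$ is twice that of $u$. For $|\xi|=1$, apply this at $r\xi$, use $|\zeta-r\xi|^2\ge r|\zeta-\xi|^2$, and let $r\to1$ with Fatou's lemma.

Fix $\xi=r\eta$ with $\eta\in\mathbb T$. Write $u=u_1+u_2$, where $u_1$ contains the terms with $\xi\in U_I$. Take $c=u_1(\eta)$ in (11).

*The part $u_1$.* Since $|\zeta-\eta|\le2|\zeta-\xi|$,
$$\frac{|\phi_I(\zeta)-\phi_I(\eta)|}{|\zeta-\xi|}\lesssim\psi_I(\zeta):=\frac1{|I|+|\zeta-\eta|}.$$
For $|J|\le|I|$ we have $\int\psi_I\psi_J\,dm\lesssim|I|^{-1}(1+\log(|I|/|J|))$. At most three arcs of each generation occur in $u_1$. By Schur's test, the contribution of $u_1-c$ to (11) is $\lesssim\sum_{I:\,\xi\in U_I}a_I^2/|I|$. The $\mu$-integral of this sum is at most $\sum a_I^2|I|V_I$.

*The part $u_2$.* If $\xi\notin U_I$ and $\zeta\in2I$, then $|\zeta-\xi|\gtrsim|I|$, and so $|\zeta-\xi|\gtrsim|1-\bar\xi z_I|$. By (2), for $\zeta\in2I\cap2J$,
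$$1+\int_{\xi\notin U_I\cup U_J}\frac{d\mu(\xi)}{|\zeta-\xi|^2}\lesssim\min(V_I,V_J).$$

Expanding $u^2$ and $u_2^2$ and combining the two parts, we obtain
$$\|f\|_\mu^2\lesssim\sum_{I,J}a_Ia_J\min(V_I,V_J)\,|2I\cap2J|.\tag{12}$$
This proves the first bound.

For the second, write $I\sim Q$ if $|Q|=2|I|$ and $Q$ meets $3I$. Each $I$ is related to at most two arcs $Q$, and these cover $2I$. Each $Q$ is related to at most four arcs $I$. If $I\sim Q$, then $U_I\subset U_Q$ and $V_I\asymp V_Q$, so $\rho_I\lesssim\tilde\rho_Q$ by (5).

Put $b_Q=\sum_{I\sim Q}a_I$. Then (12) gives
$$\|f\|_\mu^2\lesssim\int\Phi\,dm,\qquad\Phi(\zeta)=\sum_{Q,Q'\ni\zeta}b_Qb_{Q'}\min(V_Q,V_{Q'}).$$
Fix $\zeta$, and index the arcs containing it by their generation $n\ge0$. Put $\lambda_n=V_n-V_{n-1}$, with $V_{-1}=1$, and $y_n=\sum_{l\ge n}b_l$. Note that $b_n=0$ whenever $\lambda_n=0$; such terms are omitted from the quotients below. As in the proof of the Hardy–Copson inequality,
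$$y_0^2+\sum_n\lambda_ny_n^2=\Phi\le2\sum_nb_nV_ny_n\le2\Big(\sum_n\frac{b_n^2V_n^2}{\lambda_n}\Big)^{1/2}\Phi^{1/2}.$$
Hence $\Phi(\zeta)\le4\sum_{Q\ni\zeta}b_Q^2/(|Q|\tilde\rho_Q)$. Integrating gives $\|f\|_\mu^2\lesssim\sum b_Q^2/\tilde\rho_Q\lesssim\sum a_I^2/\rho_I$. $\square$

The first bound gives $A(\nu)\lesssim\mathcal C(\nu)$.

Next fix $I$. Take any finite family of arcs $J\subseteq I$ with $J\neq\mathbb T$ and $a_J:=\rho_J\nu(S_J)>0$. Let $\Sigma=\sum\rho_J\nu(S_J)^2$, summed over this family. The function from Lemma 7 satisfies
$$\Sigma\lesssim\int_{S_I}|f|\,d\nu\le\big(\nu(S_I)\,\mathcal C(\nu)\big)^{1/2}\|f\|_\mu\lesssim\big(\nu(S_I)\,\mathcal C(\nu)\,\Sigma\big)^{1/2}.$$
So $\Sigma\lesssim\mathcal C(\nu)\nu(S_I)$. The term $J=\mathbb T$ is controlled by $\rho_{\mathbb T}\le1$ and $\nu(\mathbb D)\le\mathcal C(\nu)$. Thus $B(\nu)\lesssim\mathcal C(\nu)$, and Theorem 1 is proved. $\square$

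## 4. Proof of Theorem 2

Apply Theorem 1 to $\nu=\delta_a$ with $a\in T_J$. Here $\mathcal C(\nu)=k(a,a)$, $B(\nu)=R_J$, and $1/(|J|V_J)\le A(\nu)\le K_J$. By (4),
$$k(a,a)\asymp K_J.\tag{13}$$

To leave the diagonal we use two representations,
$$\frac1{k(z,w)}=1-\langle b(z),b(w)\rangle,\qquad(1-z\bar w)k(z,w)=1-\langle\beta(z),\beta(w)\rangle,\tag{14}$$
where $b$ and $\beta$ map $\mathbb D$ into the open unit ball of $\ell^2$. The first is Shimorin's theorem [13] that $1-1/k$ is positive semidefinite.

The second comes from the backward shift $Lf=(f-f(0))/z$, as in [2]. If $f=a+(z-\xi)g$, then $Lf=g(0)+(z-\xi)Lg$. Hence $D_\xi(Lf)\le D_\xi(f)$, and
$$|f(0)|^2+\|Lf\|_\mu^2\le\|f\|_\mu^2 .$$
So $\mathcal D(\mu)$ is contractively contained in the space with kernel $1+z\bar wk(z,w)$. By Aronszajn's inclusion theorem, $1-(1-z\bar w)k(z,w)$ is positive semidefinite, as required.

On the unit ball, $|1-\langle x,y\rangle|^{1/2}$ satisfies the triangle inequality [12, Proposition 5.1.2]. Also $|1-\langle x,y\rangle|\ge(1-\|y\|^2)/2$. By (14), both
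$$d_1(z,w)=\frac1{|k(z,w)|}\qquad\text{and}\qquad d_2(z,w)=|1-z\bar w|\,|k(z,w)|$$
therefore satisfy
$$d(x,a)\ge\tfrac12d(a,a),\qquad d(z,w)\le2d(z,a)+2d(w,a).\tag{15}$$

Take $a=z_J$. For $x\in U_J\cap\mathbb D$ we have $|1-x\bar a|\asymp1-|a|^2\asymp|J|$. The first inequality in (15), applied to $d_1$ and to $d_2$, combines with (13) to give
$$|k(x,a)|\asymp K_J.\tag{16}$$
Now let $z,w,J$ be as in the theorem. Both points lie in $U_J$, and $|1-z\bar w|\asymp|J|$ by (1). The second inequality in (15) gives $|k(z,w)|\gtrsim K_J$ when applied to $d_1$. It gives $|k(z,w)|\lesssim K_J$ when applied to $d_2$.

By (13) and (16), $[\nu]\lesssim\mathcal T(\nu)$. Conversely, if the set $\{|k_w|>t\}$ is nonempty, the kernel estimate shows that it lies in some $U_J$ with $K_J\gtrsim t$. Neighbours have comparable $K_J$, so
$$\nu\{|k_w|>t\}\lesssim[\nu]/t .$$
Also $|k_w|\le2k(w,w)$ by (15). Integrating the distribution function gives $\int|k_w|^2d\nu\lesssim[\nu]\,k(w,w)$. $\square$

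**Remark.** For $2<q<\infty$, the thesis for the embedding into $L^q(\nu)$ holds for every $\mu$. Indeed, if $\|k_w\|_{L^q(\nu)}\le C\|k_w\|_\mu$ for all $w$, the same argument gives $\nu\{|k_w|>t\}\le C't^{-q/2}$. By the weak-type Young inequality [9, Theorem 6.36], the integral operator with kernel $k$ maps $L^{q'}(\nu)$ to $L^q(\nu)$. This operator is the embedding composed with its adjoint.

## 5. Proof of Theorem 3

Put $\mathcal E(\nu)=\sum_Q\rho_Q\nu(S_Q)^2$.

**Lemma 8.** $\mathcal E(\nu)\le2\Lambda(\mu)\,[\nu]\,\nu(\mathbb D)$.

*Proof.* We may assume $[\nu]\le1$ and prove $\mathcal E(\nu)\le2\Lambda(\mu)\nu(\mathbb D)$. Replacing $\nu$ by $\sum_{|I|\ge2^{-N}}\nu(T_I)\delta_{z_I}$ and using monotone convergence, we may also assume that $\nu$ has finite support $E$.

Since $[\nu]\le1$, we have $\nu(S_Q)\le H(E\cap S_Q)$ for every $Q$. Choose $z\in E$ with $W_E(z)\le\Lambda(\mu)$. Deleting the atom at $z$ decreases $\mathcal E$ by at most
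$$2\nu\{z\}\sum_{Q:\,z\in S_Q}\rho_Q\nu(S_Q)\le2\Lambda(\mu)\,\nu\{z\}.$$
Repeat until no atoms remain. $\square$

By (4), $A(\nu)\le[\nu]$. Lemma 8, applied to $\nu|_{S_I}$, gives $B(\nu)\le2\Lambda(\mu)[\nu]$. Theorems 1 and 2 now give $\mathfrak R(\mu)\lesssim1+\Lambda(\mu)$.

For the converse we use a two-sided version of Frostman's construction. It rests on the following step.

**Lemma 9.** *Let $0\le h_\pm\le h\le h_++h_-$ and $h/2\le x\le h$. Then $x=x_++x_-$ with $x_\pm\in\{0\}\cup[h_\pm/2,h_\pm]$.*

*Proof.* If $h_+\ge x$, take $x_+=x$ and $x_-=0$. The case $h_-\ge x$ is symmetric. Otherwise $\theta=x/(h_++h_-)$ lies in $(1/2,1]$, and we take $x_\pm=\theta h_\pm$. $\square$

Let $E$ be finite and nonempty, and put $h(Q)=H(E\cap S_Q)\le1/K_Q$. Assign the mass $h(\mathbb T)>0$ to $\mathbb T$. Whenever $Q$ has received positive mass, proceed as follows.

- If $E$ meets $T_Q$, place all of that mass at a point of $E\cap T_Q$.
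- Otherwise $h(Q_\pm)\le h(Q)\le h(Q_+)+h(Q_-)$. Divide the mass between $Q_+$ and $Q_-$ by Lemma 9.

The process ends because only finitely many boxes meet $E$. It produces a nonzero measure $\nu$ on $E$ such that, for each $Q$,
$$\nu(S_Q)=0\qquad\text{or}\qquad h(Q)/2\le\nu(S_Q)\le h(Q).$$
Thus $[\nu]\le1$, while
$$B(\nu)\ge\frac{\mathcal E(\nu)}{\nu(\mathbb D)}\ge\frac1{2\nu(\mathbb D)}\int W_E\,d\nu\ge\frac12\min_EW_E .$$
Theorems 1 and 2 give $\mathfrak R(\mu)\gtrsim\Lambda(\mu)$. Trivially $\mathfrak R(\mu)\ge1$. $\square$

## 6. Proof of Theorem 4

Define $\Lambda_I$ in the same way as $\Lambda(\mu)$, using only sets $E\subset S_I$ and only the terms $Q\subseteq I$ of $W_E$. Then $\Lambda_{\mathbb T}=\Lambda(\mu)$.

**Lemma 10.** *Let $I=P_0\supset P_1\supset\cdots$ be a finite or infinite chain, each arc a child of the preceding one. Let $\mathcal G$ be the set of children of these arcs that are not in the chain. Then $\Lambda_I\le1+\sup_{G\in\mathcal G}\Lambda_G$.*

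*Proof.* Given a nonempty finite $E\subset S_I$, let $P$ be the smallest arc of the chain with $E\subset S_P$. The terms with $Q\supseteq P$ total at most $R_P/K_P\le1$. If $E$ meets $T_P$, choose $z$ there. Otherwise, by minimality, $E$ meets $S_G$ for some child $G\in\mathcal G$ of $P$. Choose $z$ by applying the definition of $\Lambda_G$ to $E\cap S_G$. $\square$

### Part (a)

We prove by induction on $s_X(I)$ that
$$\Lambda_I\le s_X(I)+3.\tag{17}$$
If $I\cap X=\emptyset$, then $\rho_Q=0$ for every $Q\subset I$ that shares no endpoint with $I$. Apply Lemma 10 to the leftmost chain in $I$, and then to the rightmost chain in the right child of $I$. This gives $\Lambda_I\le2$.

If $0\le s_X(I)<\infty$, the arcs $Q\subseteq I$ with $s_X(Q)=s_X(I)$ form a chain, since two disjoint ones would give a higher system. Lemma 10 completes the induction.

Now let $X$ be lacunary with limit $\zeta$, and take a system of height $j\ge3$. One of $I_0,I_1$ omits $\zeta$. Among its four subarcs $I_\alpha$ with $|\alpha|=3$, some arc $J$ shares no endpoint with it. Then $\operatorname{dist}(\zeta,J)\gtrsim|J|$, so $2^{j-3}\le\#(X\cap J)\le C(q)$. Hence $s_X(\mathbb T)<\infty$.

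### Part (b)

The upper bound follows from (a), because $s_X(\mathbb T)\le\log_2\#X$.

For the lower bound, let $\mathcal F_0=\{\mathbb T\}$. Let $\mathcal F_{j+1}$ consist of the first and third quarters of the arcs in $\mathcal F_j$. For $0\le j\le N$ and $I\in\mathcal F_j$, place mass $8^{-j}$ at the midpoint of the second quarter of $I$. The resulting measure $\mu$ has $2^{N+1}-1$ atoms.

Let $Q\in\mathcal F_j$ with $j\le N$. Then $3Q$ contains no atom of generation $i\le j-2$. It contains $O(2^{i-j})$ atoms of each generation $i\ge j-1$, and at least one of generation $j$. So $\mu(3Q)\asymp8^{-j}$. Consequently, for every dyadic $Q$ containing an arc of $\mathcal F_N$,
$$\mu(3Q)\asymp|Q|^{3/2},\qquad V_Q\asymp K_Q\asymp\rho_Q\asymp|Q|^{-1/2}.$$

Let $\nu=2^{-N}\sum_{I\in\mathcal F_N}\delta_{z_I}$, a probability measure. Then $\nu(S_Q)\asymp|Q|^{1/2}$ for these arcs $Q$, and $\nu(S_Q)=0$ for all others. Hence $[\nu]\lesssim1$. Each family $\mathcal F_j$ contributes $\asymp1$ to $\mathcal E(\nu)$. By Lemma 8, $\Lambda(\mu)\gtrsim N+1$.

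### Part (c)

Here constants may depend on $p$. Identify $\mathbb T$ with $[0,1)$, and put $P_j=[0,2^{-j})$ and $G_j=[2^{-j},2^{1-j})$. By Lemma 10,
$$\Lambda(\mu)\le1+\sup_{j\ge1}\Lambda_{G_j}.$$
Each $\Lambda_{G_j}$ is finite by (17), so only large $j$ matter.

Put $N=2^j$, $d=N^{2-p}$ and $v=V_{P_j}$. Since $\mu(3P_i)\asymp2^{i(1-p)}$,
$$v\asymp\begin{cases}N^{3-p},&p<3,\\ \log N,&p=3,\\ 1,&p>3.\end{cases}$$
In all cases $v\gtrsim dN$. Near $G_j$ the atoms have mass $\asymp N^{-p}$ and spacing $\asymp N^{-2}$. Call $Q\subseteq G_j$ *large* if $|Q|\ge8N^{-2}$. For large $Q$,
$$\mu(3Q)\asymp d|Q|,\qquad V_Q\asymp v+\frac d{|Q|},\qquad\rho_Q\asymp\frac d{(|Q|V_Q)^2}.\tag{18}$$
A subarc $Q$ of $G_j$ of length $4N^{-2}$ contains $O(1)$ atoms, so $\Lambda_Q\lesssim1$ by (17). Since $H(E\cap S_Q)\le1/K_Q$ for every $Q$,
$$\Lambda_{G_j}\lesssim1+\sup_{\zeta\in G_j}\ \sum_{Q\ni\zeta,\ Q\text{ large}}\frac{\rho_Q}{K_Q}.\tag{19}$$

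*Case $p\ge4$.* By (4) and (18), $\rho_Q/K_Q\le\rho_Q|Q|V_Q\lesssim d/|Q|$. The sum in (19) is therefore $\lesssim dN^2\le1$, and the RKT holds.

*Case $p\le2$.* The sum has at most $j$ terms, and $\rho_Q\lesssim1/d$. If $p<2$, then $j/d\lesssim1$. If $p=2$, then $d=1$ and $K_Q\ge K_{G_j}\asymp j$. In both cases the sum is bounded, and the RKT holds.

*Case $2<p<4$.* Now $K_{G_j}\asymp N/v\lesssim1/d$. Choose $I\subseteq G_j$ with $|I|\asymp d/v$. Then
$$K_I\lesssim K_{G_j}+\frac1{|I|v}\lesssim\frac1d .$$
Let $M=\lfloor\log_2(|I|N^2/8)\rfloor$. Since $N^{4-p}/v\to\infty$, we have $M\to\infty$ as $j\to\infty$. If $Q\subseteq I$ lies $i\le M$ generations below $I$, then (18) gives
$$|Q|V_Q\asymp d,\qquad\rho_Q\asymp1/d,\qquad K_Q\lesssim(i+1)/d .$$

Assign mass $d$ to $I$ and pass it down for $M$ generations. At step $i$, divide each mass equally if $i$ is a power of $2$, and otherwise give it all to the left child. Place the final masses at the corresponding points $z_Q$, and call the resulting measure $\nu$.

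An arc that receives mass at step $i$ has $\nu(S_Q)\asymp d/(i+1)$. Hence
$$[\nu]\lesssim1,\qquad\nu(\mathbb D)=d,\qquad\mathcal E(\nu)\gtrsim d\sum_{i=0}^M\frac1{i+1}.$$
By Lemma 8, $\Lambda(\mu)\gtrsim\log M$. Letting $j\to\infty$ shows that the RKT fails. $\square$

## 7. Proof of Theorem 5

Let $Q_n=Q_n(\zeta)$ be the arc of length $2^{-n}$ containing $\zeta$. By (2), Fatou's lemma and the bound $V(r\zeta)\le4V(\zeta)$, we have $V(\zeta)\asymp\sup_nV_{Q_n}$. For every $\mu$,
$$K=\infty\quad m\text{-a.e.},\qquad V=\infty\quad\mu\text{-a.e. on }\mathbb T.\tag{20}$$
For the first statement, apply the maximal theorem to the radial projection of $\mu|_{\overline{\mathbb D}\setminus\{0\}}$. It gives $\mu(U_{Q_n})=O(2^{-n})$ at $m$-almost every point, and there $|Q_n|V_{Q_n}$ is bounded. The second holds because $\lim\mu(Q_n)/|Q_n|\in(0,\infty]$ at $\mu$-almost every point of $\mathbb T$.

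### Part (a)

Assume $\Lambda(\mu)<\infty$. Let $\sigma=m+\mu|_{\mathbb T}$ and $Z=\{\zeta\in\mathbb T:K(\zeta)=V(\zeta)=\infty\}$. By (20), it suffices to show that $\sigma(Z)=0$.

For $J\supseteq I$ we have $V_J\ge\max(1,\mu(I)/|J|^2)$. Hence
$$\sigma(I)K_I\le3+\mu(\mathbb T).\tag{21}$$
In particular, $\sigma$ has no atoms in $Z$. Suppose that $\sigma(Z)>0$. Choose a compact set $F\subset Z$ with $\sigma(F)>0$ that contains no dyadic endpoints. Put
$$h(Q)=\inf\Big\{\sum_j\frac1{K_{I_j}}:I_j\subseteq Q,\ F\cap Q\subset\bigcup_jI_j\Big\}.$$
Then $h(Q)\le1/K_Q$ and $h(Q_\pm)\le h(Q)\le h(Q_+)+h(Q_-)$. By (21), $h(\mathbb T)>0$.

Start with the mass $h(\mathbb T)$ and apply Lemma 9 indefinitely. Every infinite chain of arcs that receive mass shrinks to a point of $F$, and this point lies in all the arcs of the chain. We obtain a nonzero measure $\tau$ on $F$ such that, for each $Q$,
$$\tau(Q)=0\qquad\text{or}\qquad h(Q)/2\le\tau(Q)\le h(Q).\tag{22}$$
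Applying Lemma 8 to $\sum_{|Q|=2^{-n}}\tau(Q)\delta_{z_Q}$ and letting $n\to\infty$ gives $\sum_Q\rho_Q\tau(Q)^2<\infty$.

Define functions on $F$ by
$$X_n=\frac{\tau(Q_n)}{|Q_n|V_{Q_n}},\qquad Y_n=\sum_{i\le n}\rho_{Q_i}\tau(Q_i).$$
Then $0\le X_n\le1$, and $Y_n$ increases to a $\tau$-integrable limit. Moreover,
$$X_{n+1}+Y_{n+1}-Y_n=\frac{\tau(Q_{n+1})}{|Q_{n+1}|V_{Q_n}}.$$
The $\tau$-average of the right side over an arc $Q$ of generation $n$ is
$$\frac{2\tau(Q_+)^2+2\tau(Q_-)^2}{\tau(Q)|Q|V_Q}\ge\frac{\tau(Q)}{|Q|V_Q}.$$
So $X_n+Y_n$ is an $L^1(\tau)$-bounded submartingale. It follows that $X_n$ converges $\tau$-a.e.

On the other hand,
$$\sum_{n\ge1}X_n\Big(\frac{V_{Q_n}}{V_{Q_{n-1}}}-1\Big)=\sum_{n\ge1}(Y_n-Y_{n-1})<\infty\qquad\tau\text{-a.e.}$$
Since $V_{Q_n}\to\infty$ on $F$, the series $\sum(V_{Q_n}/V_{Q_{n-1}}-1)$ diverges. Thus $X_n\to0$ $\tau$-a.e.

Also $\tau(Q_n)\le1/K_{Q_n}\to0$ on $F$. Dominated convergence for the series $\sum_i\rho_{Q_i}\tau(Q_i)$ gives $R_{Q_n}\tau(Q_n)\to0$ $\tau$-a.e. By (4),
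$$K_{Q_n}\tau(Q_n)\to0\qquad\tau\text{-a.e.}$$

Choose $n_0$ and a set $G\subset F$ with $\tau(G)>0$ on which $K_{Q_n}\tau(Q_n)\le1/4$ for all $n\ge n_0$. Let $|Q|\le2^{-n_0}$. Every $I\subseteq Q$ that meets $G$ has $\tau(I)\le1/(4K_I)$. Hence $\tau(G\cap Q)\le h(Q)/4$. By (22), $\tau(G\cap Q)\le\tau(Q)/2$ for all such $Q$. This contradicts the dyadic differentiation theorem for $\tau$.

### Part (b)

Assume (i). Neighbours have comparable $K_I$, so
$$M:=\sup\{K_I:\mu(3I)>0\}<\infty .$$
Since $\rho_I=0$ when $\mu(3I)=0$, we have $R_I\le M$ for all $I$. As $H\le1$, this gives $\Lambda(\mu)\le M$, so the RKT holds. It also gives $B(\nu)\le M\nu(\mathbb D)$. By Theorem 1, a finite measure $\nu$ is Carleson if and only if $A(\nu)<\infty$.

We always have $V\gtrsim V_I$ on $S_I$. So $A(\nu)<\infty$ implies that $d\nu/V$ is Carleson for $H^2$.

Conversely, suppose that $d\nu/V$ is Carleson for $H^2$. If $\mu(3I)=0$, then $V\asymp V_I$ on $S_I$, so $\nu(S_I)/(|I|V_I)$ is uniformly bounded. If $\mu(3I)>0$, this ratio is at most $M\nu(\mathbb D)$ by (4). This proves (ii).

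Now assume (ii). We claim that there is a constant $C$ such that
$$K_I\le C\Big(1+\frac1{|I|V_I}\Big)\qquad\text{for all }I.\tag{23}$$
If not, choose arcs $I_n$ that violate (23) with $C=4^n$, and put $\nu=\sum_n2^nK_{I_n}^{-1}\delta_{z_{I_n}}$. Then $\nu$ is finite and $\int\frac{d\nu}{(1-|z|)V}<\infty$, so $d\nu/V$ is Carleson for $H^2$. But $[\nu]=\infty$, which contradicts (ii).

By (23), $K_I\le C(1+|I|/\mu(I))$. Hence $K<\infty$ $\mu$-a.e., and $\mu$ is singular by (20). Therefore $|Q_n|/\mu(Q_n)\to0$ $\mu$-a.e., and so $K\le C$ $\mu$-a.e. It follows that $K_I\le C$ whenever $\mu(I)>0$. Every arc that meets $\operatorname{supp}\mu$ has positive mass or has a neighbour of positive mass. This proves (i).

### Part (c)

Here constants may depend on $\mu$. We have $|1-r\bar\xi\zeta|\asymp(1-r)+|\xi-\zeta|$. Integrating by distribution functions and using the hypothesis gives $V(r\zeta)\asymp V(r\eta)$ for $\zeta,\eta\in\operatorname{supp}\mu$. By (3), $K$ is either bounded or identically infinite on $\operatorname{supp}\mu$.

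In the first case the RKT holds by (b). In the second it fails by (a). Finally, $(1-r)V(r\zeta)\asymp P_\mu(r\zeta)$ because $\mu\ne0$. So by (3), the first case occurs exactly when the stated integral is finite. $\square$
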